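\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\glu}{\mathfrak u}
\newcommand{\gll}{\mathfrak l}
\newcommand{\imag}{\sqrt{-1}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\title[The Hitchin--Kobayashi correspondence for quiver bundles]
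{A short proof of the Hitchin--Kobayashi correspondence for quiver bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Alvarez-C\'onsul and Garc\'{\i}a-Prada showed that equivariant bundles over
the product of a compact K\"ahler manifold $X$ and a flag manifold reduce to
quiver bundles on $X$, and that these solve the quiver vortex equations exactly
when they are polystable. We give a short proof of this correspondence, for any
quiver and any parameters. The destabilizing projection is a limit of
resolvents $(1+th)^{-1}$, and the gradient estimate follows from the mean value
inequality. We assume neither the theorem of Donaldson, Uhlenbeck and Yau nor
the regularity of weakly holomorphic subbundles, which we prove by elementary
function theory. The dimensional reduction of the equations is recovered from a
computation on one fibre.
\end{abstract}

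\maketitle

\section*{Introduction}

Let $\cF$ be a holomorphic vector bundle over a compact K\"ahler manifold. By
the work of Donaldson, Uhlenbeck and Yau \cite{D1,D2,UY}, $\cF$ has a metric
with $\imag\Lambda F$ equal to a constant if and only if it is polystable.
\'Alvarez-C\'onsul and Garc\'{\i}a-Prada \cite{AG2} studied a deformation of
this equation for $G$-equivariant bundles over $X\times G/P$, with $X$ compact
K\"ahler and $G/P$ a flag manifold. Such a bundle is encoded by a \emph{quiver
bundle} on $X$, that is, by holomorphic bundles $\cE_\lambda$ and morphisms
$\phi_a$ between them. The equation becomes the system of \emph{quiver vortex
equations}
$$
n_\lambda\imag\Lambda F_{k_\lambda}
+\sum_{a\text{ into }\lambda}\phi_a\phi_a^*
-\sum_{a\text{ out of }\lambda}\phi_a^*\phi_a=\tau_\lambda\id_{\cE_\lambda}
$$
for metrics $k_\lambda$ on $\cE_\lambda$. Their final result
\cite[Theorem 4.24]{AG2} is that this system is solvable precisely when the
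quiver bundle is polystable. The purpose of the present paper is to give a
simple proof of it.

The original proof passes to $X\times G/P$ and appeals to a correspondence for
filtered bundles, established as in \cite{AG1}. Direct proofs for general
quivers were given in \cite{AG3}, with a Donaldson functional and the methods
of Simpson \cite{Si}, and by Hu and Huang \cite{HH}, with the perturbation
$\epsilon\log h$ of Uhlenbeck and Yau (see also \cite{LT}). The work closest to
ours is the recent proof of the Donaldson--Uhlenbeck--Yau theorem by Wang, Yang
and Yau \cite{WYY}, which has iterative variants \cite{CSZ,FXYY}. They replace
$\log h$ by a term linear in $h^{-1}$, and we use the quiver form of their
equation. They solve it through a comparison principle, an existence theorem
for prescribed curvature tensors and a Bochner estimate. As far as we know, all
these proofs rest on the theorem of Uhlenbeck and Yau that a weakly holomorphic
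subbundle is a coherent sheaf, which is their hardest ingredient. Popovici
\cite{Po} reproved that theorem using currents and a Hartogs-type theorem of
Shiffman \cite{Sh}. For related regularity results see Caniato \cite{Ca}.

We keep the plan of \cite{UY}, in which a failure of the $C^0$ estimate produces
a destabilizing subsheaf, and simplify its three main steps. First, we test the
equation against the resolvent $(1+th)^{-1}$. This gives an exact algebraic
identity, and for well chosen $t$ a single weak limit is the destabilizing
projection. No functional, comparison principle or double limit of powers
$h^\sigma$ is needed. Second, the gradient estimate reduces to the remark that a
bounded positive matrix function on $\CC^d$ is constant if it is subharmonic and
has a bounded subharmonic inverse. Third, we prove the regularity theorem in a
little over a page, from a Neumann series and an expansion in orthogonal
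polynomials. Besides standard facts on linear elliptic equations and Sobolev
spaces, the proof quotes only the Chern--Weil formula for a subsheaf, the
extension theorems of Riemann and Levi, and a density lemma from measure theory.

Several devices are borrowed. Treating the Higgs fields as components of a
differential is Simpson's idea \cite{Si}. The lower bound for $h$ corresponds to
the one obtained by Moser iteration in \cite{WYY}. Rescaling to pass from $C^0$
to $C^1$ bounds goes back to \cite{D1}, and our Liouville theorem is an
elementary relative of those for harmonic maps \cite{HJW}. Restricting a weak
subbundle to lines is the strategy of \cite{UY,Po}. On a line we use the Cauchy
transform as in the similarity principle \cite{Ve}, and we pass to several
variables by the method of the Bernstein--Siciak cross theorem \cite{JP}.

Section \ref{sec:quiver} states the correspondence and proves its easy half.
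Section \ref{sec:weak} contains the regularity theorem, and Section
\ref{sec:exist} solves the equations. Flag manifolds appear only in Section
\ref{sec:red}, where we rederive the dimensional reduction of the equations and
of stability. The correspondence on $X\times G/P$, which was the input in
\cite{AG2}, is then a consequence.

\section{Gauge equations and stability for quiver bundles}\label{sec:quiver}

In this section we state the main theorem and derive the two formulas on which
its proof depends. The second formula gives the necessity of polystability.

\subsection{Preliminaries and notation}

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension
$d\ge1$. Integrals over $X$ are averages, and
$\deg\cE=\int\tr(\imag\Lambda F)$. At a point where
$\omega=\imag\sum dz_\alpha\wedge d\bar z_\alpha$, the $dz_\alpha$ are taken to
be orthonormal, and the Laplacian $\square=\imag\Lambda\dbar\partial$ on
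functions is $-\sum\partial_\alpha\partial_{\bar\alpha}$.

Let $Q$ be a locally finite quiver. A \emph{$Q$-bundle} $\cR$ consists of
holomorphic bundles $\cE_\lambda$ on $X$, one for each vertex and almost all
zero, and of morphisms $\phi_a:\cE_\lambda\to\cE_\nu$, one for each arrow
$a:\lambda\to\nu$. A \emph{$Q$-subsheaf} $\cS$ is a family of coherent
subsheaves $\cS_\lambda\subset\cE_\lambda$ preserved by the $\phi_a$. Put
$\cE=\bigoplus\cE_\lambda$ and $r=\rk\cE$, and regard each $\phi_a$ as an
endomorphism of $\cE$. An endomorphism is \emph{diagonal} if it preserves every
$\cE_\lambda$.

Fix real numbers $n_\lambda>0$ and $\tau_\lambda$, and let $n$ and $\tau$ be the
diagonal endomorphisms that act on $\cE_\lambda$ by these scalars. A
\emph{metric} on $\cR$ is a hermitian metric $k=\bigoplus k_\lambda$ on $\cE$.
The quiver vortex equations are
\begin{equation}\label{eq:vortex}
\Phi(k):=n\imag\Lambda F_k+\sum_a[\phi_a,\phi_a^*]-\tau=0 .
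\end{equation}
The degree and slope of a $Q$-subsheaf are
$$
\deg_\tau\cS=\sum_\lambda(n_\lambda\deg\cS_\lambda-\tau_\lambda\rk\cS_\lambda),
\qquad
\mu_\tau(\cS)=\frac{\deg_\tau\cS}{\sum_\lambda n_\lambda\rk\cS_\lambda}.
$$
We call $\cR$ \emph{$\tau$-stable} if $\mu_\tau(\cS)<\mu_\tau(\cR)$ whenever
$0<\sum\rk\cS_\lambda<r$, and \emph{$\tau$-polystable} if it is a direct sum of
$\tau$-stable $Q$-bundles of equal slope. Saturating the $\cS_\lambda$ gives a
$Q$-subsheaf with the same ranks and no smaller degree, so only saturated
subsheaves need be tested. Since commutators are traceless,
\begin{equation}\label{eq:trace}
\int\tr\Phi(k)=\deg_\tau\cR\qquad\text{for every metric }k.
\end{equation}

\subsection{Statement of the main result}

\begin{theorem}\label{thm:main}
A $Q$-bundle $\cR$ has a metric satisfying \eqref{eq:vortex} if and only if
$\deg_\tau\cR=0$ and $\cR$ is $\tau$-polystable.
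\end{theorem}

\begin{remark}
Theorem 4.24 of \cite{AG2} is the case where $Q$ is the quiver of a parabolic
subgroup, $n_\lambda$ is the dimension of an irreducible representation, and
$\cR$ satisfies certain relations, which we shall not need. The condition
$\deg_\tau\cR=0$ is implicit there and is forced by \eqref{eq:trace}. It can
always be arranged, without affecting stability, by replacing $\tau$ with
$\tau+\mu_\tau(\cR)n$. If $X$ is a point, the proof below applies with all
derivatives omitted.
\end{remark}

\subsection{Two formulas}

Fix a metric $k$, to which adjoints and norms will refer. Any other metric is
$kh=k(h\,\cdot,\cdot)$, with $h$ diagonal, self-adjoint and positive. We write
$\Phi_h=\Phi(kh)$, so that $\Phi_1=\Phi(k)$. For a diagonal endomorphism $s$,
put
$$
Ds=\bigl(\sqrt n\,\partial_ks,\ ([\phi_a^*,s])_a\bigr),
$$
where $\partial_k$ is the $(1,0)$-part of the Chern connection. This operator is
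a derivation: $D(ss')=(Ds)s'+s\,Ds'$.

\begin{lemma}
{\rm(a)} If $s$ is diagonal and self-adjoint, then
\begin{equation}\label{eq:identity}
\tr\bigl(s(\Phi_h-\Phi_1)\bigr)
=\imag\Lambda\dbar\tr(nsh^{-1}\partial_kh)+\langle h^{-1}Dh,Ds\rangle ,
\end{equation}
and the first term on the right has integral zero.

{\rm(b)} If $\cS$ is a saturated $Q$-subsheaf and $\pi$ is the orthogonal
projection onto $\bigoplus\cS_\lambda$, defined outside an analytic set of
codimension at least two, then
\begin{equation}\label{eq:degree}
\deg_\tau\cS=\int\tr(\pi\Phi_1)-\int|D\pi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
(a) We have $F_{kh}=F_k+\dbar(h^{-1}\partial_kh)$, and the adjoint of $\phi_a$
for $kh$ is $h^{-1}\phi_a^*h$. Hence
$$
\Phi_h-\Phi_1=n\imag\Lambda\dbar(h^{-1}\partial_kh)
+\sum_a\bigl[\phi_a,h^{-1}[\phi_a^*,h]\bigr].
$$
Multiply by $s$ and take the trace. Use the Leibniz rule in the first term, and
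$\tr(s[\phi_a,b])=\langle b,[\phi_a^*,s]\rangle$ in the others. The last
assertion is Stokes' theorem.

(b) The Chern--Weil formula for a saturated subsheaf
(\cite[\S V.8]{Ko}, \cite[Lemma 3.2]{Si}) states that
$\deg\cS_\lambda=\int\tr(\pi_\lambda\imag\Lambda F_{k_\lambda})
-\int|\partial_k\pi_\lambda|^2$. Since $\phi_a\pi=\pi\phi_a\pi$, we also have
$\tr(\pi[\phi_a,\phi_a^*])=|\pi\phi_a|^2-|\phi_a\pi|^2=|[\phi_a^*,\pi]|^2$.
Summing over $\lambda$ and $a$ gives \eqref{eq:degree}.
\end{proof}

\subsection{Necessity of polystability}\label{sub:necessity}

Suppose that $\Phi(k)=0$. Then $\deg_\tau\cR=0$ by \eqref{eq:trace}, and
$\deg_\tau\cS=-\int|D\pi|^2$ by \eqref{eq:degree}. If $\cR$ is not stable, then
$D\pi=0$ for some $\cS$ of rank strictly between $0$ and $r$. Taking adjoints,
we see that $\pi$ is holomorphic and commutes with the $\phi_a$. By Riemann's
extension theorem it extends to $X$. It splits $\cR$ orthogonally into two
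$Q$-bundles, each satisfying \eqref{eq:vortex}. Induction on $r$ shows that
$\cR$ is polystable.\qed

\section{Weak subbundles and coherent sheaves}\label{sec:weak}

The object of this section is to prove the regularity theorem of Uhlenbeck and
Yau. We first treat subbundles that are close to a constant, by induction on the
dimension, and then extend across the remaining singular set.

A \emph{weak subbundle} of a holomorphic bundle $\cE$ is a bounded section $\pi$
of $\End\cE$, of class $W^{1,2}$, such that $\pi^2=\pi$ and
$(1-\pi)\dbar\pi=0$ almost everywhere.

\begin{theorem}\label{thm:weak}
Let $\pi$ be a weak subbundle of $\cE$. The local holomorphic sections $s$ with
$\pi s=s$ a.e.\ form a saturated coherent subsheaf of $\cE$, whose fibre is
$\im\pi$ at almost every point.
\end{theorem}

\subsection{Subbundles close to a constant}

Let $\Delta_R\subset\CC$ be the disc of radius $R$ about $0$, and let
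$\Delta=\Delta_1$. A point is \emph{regular} if near it $\im\pi$ agrees a.e.\
with a holomorphic subbundle.

\begin{lemma}\label{lem:small}
Let $\pi$ be a weak subbundle of the trivial bundle $\CC^r$ over $\Delta^d$, and
let $\pi_0$ be the projection of $\CC^q\oplus\CC^{r-q}$ onto $\CC^q$.

{\rm(a)} There are $\delta,R,C>0$, depending only on $d$ and $r$, with the
following property. If $\|\pi-\pi_0\|_{W^{1,2}}<\delta$, then over $\Delta_R^d$
the image of $\pi$ is a.e.\ the graph of a holomorphic function
$f:\Delta_R^d\to\Hom(\CC^q,\CC^{r-q})$ with $|f|\le C$.

{\rm(b)} A point $x$ is regular if $t^{2-2d}\int_{B_t(x)}|d\pi|^2\to0$ as
$t\to0$. In particular, if $d=1$ then every point is regular.
\end{lemma}

\begin{proof}
In each dimension (a) implies (b). Indeed, the functions $\pi(x+t\,\cdot)$ are
uniformly bounded and their gradients tend to zero in $L^2$. So a subsequence
converges in $W^{1,2}$ to a constant idempotent, which has the form $\pi_0$ in a
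suitable basis.

\smallskip
\emph{Proof of {\rm(a)} for $d=1$.} The Cauchy transform $T$ is a right inverse
of $\partial_{\bar z}$ and is bounded from $L^{4/3}(\Delta)$ to $L^4(\Delta)$.
Put $A=\partial_{\bar z}\pi$. The operator $g\mapsto T(Ag)$ has norm $O(\delta)$
on $L^4$, so the equation $g+T(Ag)=1$ has a matrix solution with
$\|g-1\|_{L^4}=O(\delta)$. Then $\partial_{\bar z}g=-Ag\in L^{4/3}$, and the
product rule, justified by mollifying $g$, gives
$$
\partial_{\bar z}(\pi g)=Ag-\pi Ag=0 .
$$
Thus $\pi g$ is holomorphic. It is within $O(\delta)$ of $\pi_0$ in $L^1$, hence
uniformly on $\Delta_{1/2}$. The rank $\tr\pi$ is an integer-valued $W^{1,2}$
function, so it is constant, and for small $\delta$ it equals $q$. Therefore the
first $q$ columns of $\pi g$ span $\im\pi$ over $\Delta_{1/2}$, and their span
is the required graph.

\smallskip
\emph{Proof of {\rm(a)} for $d>1$.} We shall use the following inequality. There
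is an absolute constant $B\ge1$ such that, if a set $Z$ fills at least half of a
disc and $p$ is a polynomial of degree $j$, then
\begin{equation}\label{eq:remez}
|p|\le B^j\|p\|_{L^2(Z)}\quad\text{on that disc},
\end{equation}
where $Z$ carries normalized area measure. To see this we may take the disc to
be $\Delta$. The function $\log\bigl((1+|a|)/|z-a|\bigr)$ is non-negative on
$\Delta$, with integral bounded independently of $a\in\CC$. So its mean over $Z$
is at most a constant $\log B$. Summing over the roots $a$ of $p$ shows that
$\sup_\Delta\log|p|$ exceeds the mean of $\log|p|$ over $Z$ by at most
$j\log B$. Jensen's inequality now gives \eqref{eq:remez}.

Put $\theta=(2B)^{-2}$. Choose $R$ and $C$ that work in dimensions $1$ and
$d-1$, and write points as $(z,w)\in\Delta\times\Delta^{d-1}$. Let
$Z\subset\Delta_{\theta R}$ be the set of $z$ for which $\pi(z,\cdot)$ satisfies
the hypothesis of (a) in dimension $d-1$. Let $W\subset\Delta_R^{d-1}$ be the
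set of $w$ for which $\pi(\cdot,w)$ satisfies it in dimension $1$. If $\delta$
is small, then by the theorems of Fubini and Chebyshev, $Z$ fills at least half
of $\Delta_{\theta R}$, and $W$ fills at least half of every polydisc of radius
$R/2$ in $\Delta_R^{d-1}$. Wherever $\im\pi$ is a graph over $\CC^q$, let
$f(z,w)$ be the corresponding matrix. Up to null sets, $f$ is holomorphic in $w$
on $Z\times\Delta_R^{d-1}$, holomorphic in $z$ on $\Delta_R\times W$, and
bounded by $C$ on both sets.

Let $e_j$ be the orthonormal polynomials in $L^2(Z)$, with $\deg e_j=j$, and put
$$
c_j(w)=\langle f(\cdot,w),e_j\rangle_{L^2(Z)} .
$$
By Fubini's theorem and Weyl's lemma, $c_j$ is holomorphic on $\Delta_R^{d-1}$,
and $|c_j|\le C$. For almost every $w\in W$, the function $f(\cdot,w)$ is within
$2C\theta^j$ on $Z$ of its Taylor polynomial of degree less than $j$. For these
$w$ we therefore have $|c_j(w)|\le2C\theta^j$, and $f(\cdot,w)=\sum c_j(w)e_j$
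in $L^2(Z)$. The mean value inequality for $\log|c_j|$ on polydiscs of radius
$R/2$ now gives
$$
|c_j|\le2C\theta^{j/2}=2C(2B)^{-j}\quad\text{on all of }\Delta_{R/2}^{d-1}.
$$
By \eqref{eq:remez}, the series $\tilde f=\sum c_j(w)e_j(z)$ converges uniformly
on $\Delta_{\theta R}\times\Delta_{R/2}^{d-1}$ to a holomorphic function bounded
by $4C$.

We have $\tilde f=f$ a.e.\ on $Z\times(W\cap\Delta_{R/2}^{d-1})$, hence a.e.\ on
$Z\times\Delta_{R/2}^{d-1}$ by the identity theorem in $w$. Finally, for almost
every $w\in\Delta_{R/2}^{d-1}$, part (b) in dimension $1$ shows that
$\im\pi(\cdot,w)$ is a holomorphic subbundle over $\Delta$. It agrees with the
graph of $\tilde f(\cdot,w)$ a.e.\ on $Z$, and so over all of
$\Delta_{\theta R}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weak}}

The statement is local, so we work on a ball $U\subset\CC^d$ over which $\cE$ is
trivial. For any $u\in L^1(U)$, the ratio $t^{2-2d}\int_{B_t(x)}|u|$ tends to
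zero outside a set of Hausdorff measure $\cH^{2d-2}$ zero \cite[\S2.4.3]{EG}. By
Lemma \ref{lem:small}(b), the closed set $Y$ of irregular points thus has
$\cH^{2d-2}(Y)=0$. In particular $Y$ disconnects no domain, and it is empty if
$d=1$. On $U\setminus Y$ the image of $\pi$ is a holomorphic subbundle. After
reordering the basis, it is generically the graph of a matrix $f$ of meromorphic
functions on $U\setminus Y$.

Such functions extend meromorphically across $Y$ (cf.\ \cite{Ri}). We recall how
this follows from Levi's theorem \cite[Ch.~1]{Siu}: if $\Omega'\subset\Omega$
are non-empty domains in $\CC^{d-1}$, a meromorphic function on
$$
\bigl(\{\tfrac12<|z|<1\}\times\Omega\bigr)\cup(\Delta\times\Omega')
$$
extends meromorphically to $\Delta\times\Omega$. Let $x\in Y$. Projection from
$x$ to $\PP^{d-1}$ is locally Lipschitz, so it maps $Y\setminus\{x\}$ to a null
set. Hence some complex line meets $Y$ only at $x$. Take a small disc about $x$
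in this line as $\Delta\times\{0\}$. For a small ball $\Omega$ about $0$, the
first of the two displayed sets misses $Y$. The projection of
$Y\cap(\bar\Delta\times\bar\Omega)$ to $\bar\Omega$ is compact and null, so the
second set also misses $Y$ for a suitable $\Omega'$. Thus $f$ extends near $x$.

Locally we can now write $f=f_1/f_0$, with $f_1$ a holomorphic matrix and $f_0$
a holomorphic function. The sheaf in the theorem is the kernel of the map
$\cO^q\oplus\cO^{r-q}\to\cO^{r-q}$, $(u,v)\mapsto f_0v-f_1u$. This kernel is
coherent and saturated, and its fibre is the graph of $f$ wherever
$f_0\neq0$.\qed

\section{Existence of solutions}\label{sec:exist}

We now solve the equations by a continuity method. Solutions can be added, so we
assume that $\cR$ is $\tau$-stable with $\deg_\tau\cR=0$. Fix a metric $k$, and
choose $\epsilon_0>0$ so large that $\Psi=n+\Phi_1/\epsilon_0$ is positive.
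Following \cite{WYY}, consider
\begin{equation}\label{eq:pert}
\Phi_h=\epsilon\,(h^{-1}\Psi-n),\qquad0<\epsilon\le\epsilon_0 .
\end{equation}
For $\epsilon=\epsilon_0$ a solution is $h=1$. In this section, $c$ and $C$
denote positive constants independent of $\epsilon$ and $h$.

\subsection{Stability and the uniform estimate}

\begin{proposition}\label{prop:C0}
Every solution of \eqref{eq:pert} satisfies $c\le h\le C$.
\end{proposition}

\begin{proof}
\emph{The lower bound.} By \eqref{eq:trace} we have
$\int\tr(h^{-1}\Psi)=\tr n$, and hence
\begin{equation}\label{eq:mean}
c\le\int\tr h^{-1}\le C .
\end{equation}
Take $s=h^{-1}$ and $s=h$ in \eqref{eq:identity}. The last term is then
$-|h^{-1}(Dh)h^{-1/2}|^2$ and $|h^{-1/2}Dh|^2$ respectively. Using
\eqref{eq:pert}, we get
\begin{align*}
\square\tr(nh^{-1})&\le\tr\bigl(h^{-1}(\Phi_1-\Phi_h)\bigr)\le C\tr(nh^{-1}),\\
\square\tr(nh)&\le\tr\bigl(h(\Phi_h-\Phi_1)\bigr)\le C\tr(nh)+C .
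\end{align*}
If $u\ge0$ and $\square u\le Cu$, then $u\le e^Ce^{-\square}u$ by the maximum
principle. Since the heat kernel at time one is bounded, $\sup u\le C'\int u$.
So the first inequality and \eqref{eq:mean} give $h\ge c$. The last constant in
the second inequality can now be absorbed, and we obtain
\begin{equation}\label{eq:sup}
M:=\sup\tr h\le C\int\tr h .
\end{equation}

\emph{The resolvent.} For $t>0$ put $\pi_t=(1+th)^{-1}$, so that $0<\pi_t<1$.
Applying the derivation $D$ to $th=\pi_t^{-1}-1$ gives
$h^{-1}Dh=-(1-\pi_t)^{-1}(D\pi_t)\pi_t^{-1}$. Therefore
$$
\langle h^{-1}Dh,D(1-\pi_t)\rangle=|B_t|^2,\qquad\text{where}\quad
B_t=(1-\pi_t)^{-1/2}(D\pi_t)\pi_t^{-1/2}.
$$
Integrate \eqref{eq:identity} with $s=1-\pi_t$. Since $(1-\pi_t)h^{-1}=t\pi_t$,
equation \eqref{eq:pert} gives
$\tr((1-\pi_t)\Phi_h)\le\epsilon t\tr(\pi_t\Psi)\le Ct$. As
$\int\tr\Phi_1=0$, we find
\begin{equation}\label{eq:energy}
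\int|B_t|^2\le\int\tr(\pi_t\Phi_1)+Ct .
\end{equation}

Suppose that $M>1$ and $M^{-1}\le t\le1$. Then $\pi_t\ge(1+h)^{-1}\ge ch^{-1}$
and $1-\pi_t\ge h(M+h)^{-1}\ge h/2M$. By \eqref{eq:mean} and \eqref{eq:sup},
\begin{equation}\label{eq:rank}
c\le\int\tr\pi_t\le r-c .
\end{equation}
Moreover $d\pi_t/d\log t=-\pi_t(1-\pi_t)$. By the mean value theorem in the
variable $\log t$, there is $t\in[M^{-1},M^{-1/2}]$ with
\begin{equation}\label{eq:proj}
\int\tr\bigl(\pi_t(1-\pi_t)\bigr)\le\frac{2r}{\log M}.
\end{equation}

\emph{The upper bound.} Suppose that $M\to\infty$ along a sequence of solutions.
For each of them choose $t$ as in \eqref{eq:proj}, so that $t\to0$, and denote
the resulting $\pi_t$ and $B_t$ by $\pi_j$ and $B_j$. By \eqref{eq:energy}, both
$B_j$ and
$$
D\pi_j=(1-\pi_j)^{1/2}B_j\,\pi_j^{1/2}
$$
are bounded in $L^2$. Being self-adjoint, $\pi_j$ is then bounded in $W^{1,2}$.
Along a subsequence, $\pi_j\to\pi$ weakly in $W^{1,2}$ and almost everywhere,
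and $B_j\to B$ weakly in $L^2$. By \eqref{eq:proj}, $\pi$ is a diagonal
orthogonal projection. In the limit we have
$$
D\pi=(1-\pi)B\pi,\qquad\int|D\pi|^2\le\int|B|^2\le\int\tr(\pi\Phi_1).
$$
Taking adjoints in $(D\pi)(1-\pi)=0$ gives $(1-\pi)\dbar\pi=0$ and
$(1-\pi)\phi_a\pi=0$. By Theorem \ref{thm:weak}, the blocks of $\pi$ define a
saturated $Q$-subsheaf $\cS$. Its rank is strictly between $0$ and $r$ by
\eqref{eq:rank}, and $\deg_\tau\cS\ge0$ by \eqref{eq:degree}. This contradicts
stability.
\end{proof}

\subsection{Higher derivatives}

\begin{proposition}\label{prop:Ck}
The solutions of \eqref{eq:pert} are bounded in $C^m$ for every $m$, uniformly
in $\epsilon$.
\end{proposition}

\begin{proof}
In holomorphic coordinates and frames, the matrix $H$ of $kh$ satisfies
\begin{equation}\label{eq:local}
g^{\alpha\bar\beta}\bigl(\partial_\alpha\partial_{\bar\beta}H
-(\partial_{\bar\beta}H)H^{-1}\partial_\alpha H\bigr)=\Theta(x,H,\epsilon),
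\end{equation}
where $\Theta$ is smooth and involves no derivatives of $H$. By Proposition
\ref{prop:C0} and the $L^p$ and Schauder estimates, it suffices to bound
$|\nabla h|$.

Suppose that $m_j=\max|\nabla h_j|\to\infty$, the maximum being attained at
$x_j\to x$. Choose coordinates in which $g^{\alpha\bar\beta}(x)$ is the
identity. The functions $H_j(x_j+z/m_j)$ have bounded gradients, and at $z=0$
the gradients are bounded away from zero. By \eqref{eq:local} and the $L^p$
estimates, a subsequence converges in $C^1_{\rm loc}$ to a non-constant function
$H$ on $\CC^d$ with $c\le H\le C$. This function satisfies
$$
\sum\partial_\alpha\partial_{\bar\alpha}H
=\sum(\partial_\alpha H)^*H^{-1}\partial_\alpha H\ge0,
$$
and consequently
$$
\sum\partial_\alpha\partial_{\bar\alpha}(H^{-1})
=\sum H^{-1}(\partial_\alpha H)H^{-1}(\partial_\alpha H)^*H^{-1}\ge0 .
$$

The means of a bounded subharmonic function $u$ over the balls $B_R(0)$ tend to
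$\sup u$ as $R\to\infty$. Indeed, $u(z)$ is at most the mean over $B_R(z)$,
which differs by $o(1)$ from the mean over $B_R(0)$. Applying this to $v^*Hv$
for constant vectors $v$, we see that the means of $H$ tend to a matrix $A$ with
$H\le A$. The means of $|A-H|\le\tr(A-H)$ then tend to zero, so those of
$H^{-1}$ tend to $A^{-1}$. But $H^{-1}$ is subharmonic too, so
$H^{-1}\le A^{-1}$. Hence $H=A$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The set of $\epsilon\in(0,\epsilon_0]$ for which \eqref{eq:pert} is solvable
contains $\epsilon_0$, and it is closed by Propositions \ref{prop:C0} and
\ref{prop:Ck}. To see that it is open, consider the map
$$
h\longmapsto h(\Phi_h+\epsilon n)-\epsilon\Psi
$$
from positive diagonal self-adjoint endomorphisms of class $C^{2,1/2}$ to
diagonal self-adjoint endomorphisms of class $C^{0,1/2}$. Its linearization is
$n$ times a Laplacian plus terms of lower order, so it is Fredholm of index
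zero. Write a variation of a solution $h$ as $hs$, where $s$ is self-adjoint for
$kh$. Its image under the linearization is
$$
h\,(Ls+\epsilon s\,h^{-1}\Psi),
$$
where $L$ is the linearization of $\Phi$ at $kh$. Differentiating
\eqref{eq:identity}, with $kh$ as the fixed metric, gives
$\int\tr(sLs)=\int|Ds|^2\ge0$. Also $h^{-1}\Psi$ is self-adjoint and positive
for $kh$, so $\int\tr(s^2h^{-1}\Psi)>0$ unless $s=0$. The linearization is thus
injective, hence invertible. Openness follows from the implicit function theorem
and elliptic regularity.

Therefore \eqref{eq:pert} has a solution for every $\epsilon\in(0,\epsilon_0]$.
As $\epsilon\to0$, the two propositions give a subsequence converging smoothly
to a positive $h$ with $\Phi(kh)=0$. The converse was proved in
\S\ref{sub:necessity}.\qed

\section{Dimensional reduction}\label{sec:red}

Here we connect Theorem \ref{thm:main} with the geometry that motivated it. We
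reprove the reduction theorems \cite[Theorems 4.13 and 4.21]{AG2} for
equivariant vector bundles, working on a single slice of $X\times G/P$.

\subsection{Equivariant bundles and their quiver bundles}

Let $G$ be a connected, simply connected, complex semisimple group. Let $P$ be a
parabolic subgroup with unipotent radical $U$ and Levi factor $L$, whose Lie
algebras are $\glu$ and $\gll$. Choose a maximal compact subgroup $K\subset G$
such that $J=K\cap P$ is maximal compact in $L$. A bar denotes conjugation with
respect to the Lie algebra of $K$. At the base point $o$ of $G/P=K/J$ we have
$T^{0,1}=\glu$ and $T^{1,0}=\bar\glu$.

Give $G/P$ a $K$-invariant K\"ahler metric, and $X\times G/P$ the product
metric. Let $e_\alpha$ run over the root vectors in $\bar\glu$, normalized by
$\bar e_\alpha=-e_{-\alpha}$ and $[e_\alpha,e_{-\alpha}]=\alpha^\vee$. They are
orthogonal, by invariance under the maximal torus. Put
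$\varepsilon_\alpha=|e_\alpha|^2$, so that the vectors
$y_\alpha=\varepsilon_\alpha^{-1/2}e_{-\alpha}$ form a unitary basis of $\glu$.

The vertices of the quiver $Q$ of $P$ are the highest weights $\lambda$ of the
irreducible $L$-modules $M_\lambda$. We give each $M_\lambda$ a $J$-invariant
metric, and put
$$
n_\lambda=\dim M_\lambda,\qquad
\mu_\lambda=\sum_\alpha\varepsilon_\alpha^{-1}\lambda(\alpha^\vee).
$$
The arrows $\lambda\to\nu$ are the elements of a basis of
$\Hom_L(\glu,\Hom(M_\lambda,M_\nu))$. As in the proof of
\cite[Theorem 4.13]{AG2}, the basis is taken orthonormal, so that
$\sum_\alpha\tr(a(y_\alpha)b(y_\alpha)^*)=\delta_{ab}$.

A $G$-equivariant holomorphic bundle $\cF$ on $X\times G/P$ equals
$G\times_P\cV$, where $\cV=\cF|_{X\times\{o\}}$ carries a fibrewise action
$\rho$ of $P$. Decompose $\cV$ under $L$, and expand the $L$-equivariant map
$\rho|_\glu$ in the chosen bases:
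\begin{equation}\label{eq:decomp}
\cV=\bigoplus_\lambda\cE_\lambda\otimes M_\lambda,\qquad
\rho(y)=\sum_a\phi_a\otimes a(y)\quad(y\in\glu).
\end{equation}
This defines the $Q$-bundle $\cR$ of $\cF$. The centre of $\gll$ has an element
$\xi$ whose eigenvalues on $\glu$ are negative. List the weights that occur in
$\cV$ as $\lambda_0,\dots,\lambda_m$, with $\lambda_s(\xi)$ non-decreasing. The
subbundles $\bigoplus_{i\le s}\cE_{\lambda_i}\otimes M_{\lambda_i}$ are then
$P$-invariant, and they induce a filtration
$\cF_0\subset\dots\subset\cF_m=\cF$.

\subsection{Reduction of the equations and of stability}

Fix real numbers $\hat\tau_0,\dots,\hat\tau_m$. The \emph{deformed
Hermite--Einstein equation} for a metric on $\cF$ is
\begin{equation}\label{eq:HE}
\imag\Lambda F=\hat\tau ,
\end{equation}
where $\hat\tau$ acts by $\hat\tau_s$ on the orthogonal complement of
$\cF_{s-1}$ in $\cF_s$. With $\sigma_s=\hat\tau_{s+1}-\hat\tau_s$, invariant
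\emph{$\sigma$-stability} of the filtration is tested on $G$-invariant coherent
subsheaves $\cF'\subset\cF$, using the slope
$$
\mu_\sigma(\cF')=\frac{\deg\cF'+\sum_{s<m}\sigma_s\rk(\cF'\cap\cF_s)}{\rk\cF'}.
$$

\begin{theorem}\label{thm:red}
Put $\tau_{\lambda_s}=n_{\lambda_s}(\hat\tau_s-\mu_{\lambda_s})$.

{\rm(a)} The $K$-invariant solutions of \eqref{eq:HE} on $\cF$ are in bijection
with the solutions of \eqref{eq:vortex} on $\cR$.

{\rm(b)} The filtration is invariantly $\sigma$-stable, semistable or polystable
if and only if $\cR$ has the same property for $\tau$.

{\rm(c)} Equation \eqref{eq:HE} has a $K$-invariant solution if and only if the
filtration is invariantly $\sigma$-polystable and
$\deg\cF=\sum_s\hat\tau_s\rk(\cF_s/\cF_{s-1})$.
\end{theorem}

\begin{proof}
(a) A $K$-invariant metric on $\cF$ amounts to a $J$-invariant metric on $\cV$.
By Schur's lemma this amounts to a metric $k$ on $\cR$. By invariance it is
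enough to compare the two sides of \eqref{eq:HE} along $X\times\{o\}$. The
directions tangent to $X$ contribute
$\bigoplus\imag\Lambda F_{k_\lambda}\otimes1$.

For the other directions we use the classical description of invariant
connections \cite{Wa}. Sections over $\{x\}\times K/J$ are $J$-equivariant
functions $f:K\to\cV_x$. The holomorphic ones satisfy $yf+\rho(y)f=0$, where
$y\in\glu$ acts as a left-invariant vector field. Hence the Chern connection
pulls back to $d+\vartheta$, where the left-invariant form $\vartheta$ equals
$\rho$ on $\gll\oplus\glu$, and $\vartheta(\bar y)=-\rho(y)^*$ by unitarity. Its
curvature is $F(u,v)=[\vartheta(u),\vartheta(v)]-\vartheta([u,v])$. These
directions therefore contribute
$$
\sum_\alpha F(\bar y_\alpha,y_\alpha)
=\sum_\alpha[\rho(y_\alpha),\rho(y_\alpha)^*]+\rho(\zeta),\qquad
\zeta=\sum_\alpha[y_\alpha,\bar y_\alpha]
=\sum_\alpha\varepsilon_\alpha^{-1}\alpha^\vee .
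$$
Both terms on the right are independent of the unitary basis of $\glu$, so they
commute with $J$. Thus $\zeta$ acts on $M_\lambda$ by the scalar
$\lambda(\zeta)=\mu_\lambda$, and the first term has the form
$\bigoplus T_\lambda\otimes1$. Take the trace over $M_\lambda$, using
\eqref{eq:decomp} and the orthonormality of the arrows. This shows that
$n_\lambda T_\lambda$ is the $\lambda$-block of $\sum_a[\phi_a,\phi_a^*]$.
Altogether, along $X\times\{o\}$,
$$
\imag\Lambda F-\hat\tau
=\bigoplus_\lambda n_\lambda^{-1}\Phi(k)_\lambda\otimes1 ,
$$
which proves (a). The same computation shows that
$\cO_\lambda=G\times_PM_\lambda$ has slope $\mu_\lambda$.

(b) On both sides it suffices to test saturated subsheaves. The $L$-invariant
subsheaves of $\cV$ are those of the form
$\cV'=\bigoplus\cS_\lambda\otimes M_\lambda$. By \eqref{eq:decomp} and the
linear independence of the arrows, $\cV'$ is $P$-invariant exactly when $\cS$ is
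a $Q$-subsheaf. If $\cS$ is saturated, then $\cV'$ induces a saturated invariant
subsheaf $\cF'=G\times_P\cV'$.

Every saturated invariant $\cF'$ arises in this way. Indeed, the set where it
fails to be a subbundle is invariant, so it has the form $Z\times G/P$. Outside
this set $\cF'$ is induced by its restriction to the slice. Let $\cV'$ be the
saturation of the image of that restriction in $\cV$. Then $\cV'$ is
$P$-invariant, and the saturated subsheaves $\cF'$ and $G\times_P\cV'$ agree
generically, hence everywhere.

The filtration $\cF'\cap\cF_s$ has quotients
$\cS_{\lambda_s}\boxtimes\cO_{\lambda_s}$. Now $\cS_\lambda\boxtimes\cO_\lambda$
has rank $n_\lambda\rk\cS_\lambda$ and degree
$n_\lambda(\deg\cS_\lambda+\mu_\lambda\rk\cS_\lambda)$. It follows that
\begin{equation}\label{eq:degrees}
\deg\cF'-\sum_s\hat\tau_s\,n_{\lambda_s}\rk\cS_{\lambda_s}=\deg_\tau\cS .
\end{equation}
Summation by parts turns this into
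$\mu_\sigma(\cF')=\mu_\tau(\cS)+\hat\tau_m$, which settles stability and
semistability. Equivariant direct sum decompositions of $\cF$ correspond to
those of $\cR$ by \eqref{eq:decomp}, and this settles polystability.

(c) By \eqref{eq:degrees} with $\cF'=\cF$, the condition on $\deg\cF$ says that
$\deg_\tau\cR=0$. Now combine (a) and (b) with Theorem \ref{thm:main}.
\end{proof}

\subsection{Example}

For $G/P=\PP^1$ the vertices are the integers, $n_\lambda=1$ and
$\mu_\lambda=\lambda/\varepsilon$, and there is one arrow $\lambda\to\lambda-2$
at each vertex. Theorems \ref{thm:main} and \ref{thm:red} then give the
correspondence for the holomorphic chains of \cite{AG1}, with no restriction on
the signs of the $\sigma_s$.

\begin{thebibliography}{FXYY}

\bibitem[AG1]{AG1} L. \'Alvarez-C\'onsul and O. Garc\'{\i}a-Prada,
\emph{Dimensional reduction, $\mathrm{SL}(2,\CC)$-equivariant bundles and stable
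holomorphic chains}, Internat. J. Math. \textbf{12} (2001), 159--201.

\bibitem[AG2]{AG2} L. \'Alvarez-C\'onsul and O. Garc\'{\i}a-Prada,
\emph{Dimensional reduction and quiver bundles}, J. Reine Angew. Math.
\textbf{556} (2003), 1--46. Theorem numbers refer to arXiv:math/0112160.

\bibitem[AG3]{AG3} L. \'Alvarez-C\'onsul and O. Garc\'{\i}a-Prada,
\emph{Hitchin--Kobayashi correspondence, quivers, and vortices}, Comm. Math.
Phys. \textbf{238} (2003), 1--33.

\bibitem[Ca]{Ca} R. Caniato, \emph{Sharp partial regularity of weakly
pseudoholomorphic maps into projective algebraic varieties}, arXiv:2611.24815.

\bibitem[CSZ]{CSZ} H.-D. Cao, X. Sun and Y. Zhang, \emph{The
Hermitian--Yang--Mills iteration on stable bundles}, arXiv:2606.20307.

\bibitem[D1]{D1} S. K. Donaldson, \emph{Anti self-dual Yang--Mills connections
over complex algebraic surfaces and stable vector bundles}, Proc. London Math.
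Soc. \textbf{50} (1985), 1--26.

\bibitem[D2]{D2} S. K. Donaldson, \emph{Infinite determinants, stable bundles
and curvature}, Duke Math. J. \textbf{54} (1987), 231--247.

\bibitem[EG]{EG} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine
properties of functions}, CRC Press, 1992.

\bibitem[FXYY]{FXYY} J. Fan, Z. Xiong, X. Yang and S.-T. Yau, \emph{Iterative
construction of Hermitian--Einstein metrics on stable bundles},
arXiv:2606.30121.

\bibitem[HJW]{HJW} S. Hildebrandt, J. Jost and K.-O. Widman, \emph{Harmonic
mappings and minimal submanifolds}, Invent. Math. \textbf{62} (1980), 269--298.

\bibitem[HH]{HH} Z. Hu and P. Huang, \emph{The Hitchin--Kobayashi correspondence
for quiver bundles over generalized K\"ahler manifolds}, arXiv:1905.10293.

\bibitem[JP]{JP} M. Jarnicki and P. Pflug, \emph{Separately analytic functions},
European Mathematical Society, 2011.

\bibitem[Ko]{Ko} S. Kobayashi, \emph{Differential geometry of complex vector
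bundles}, Princeton University Press, 1987.

\bibitem[LT]{LT} M. L\"ubke and A. Teleman, \emph{The universal
Kobayashi--Hitchin correspondence on Hermitian manifolds}, Mem. Amer. Math. Soc.
\textbf{183} (2006).

\bibitem[Po]{Po} D. Popovici, \emph{A simple proof of a theorem by Uhlenbeck and
Yau}, Math. Z. \textbf{250} (2005), 855--872.

\bibitem[Ri]{Ri} J. Riihentaus, \emph{An extension theorem for meromorphic
functions of several variables}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{4}
(1978/79), 145--149.

\bibitem[Sh]{Sh} B. Shiffman, \emph{Complete characterization of holomorphic
chains of codimension one}, Math. Ann. \textbf{274} (1986), 233--256.

\bibitem[Si]{Si} C. T. Simpson, \emph{Constructing variations of Hodge structure
using Yang--Mills theory and applications to uniformization}, J. Amer. Math.
Soc. \textbf{1} (1988), 867--918.

\bibitem[Siu]{Siu} Y.-T. Siu, \emph{Techniques of extension of analytic
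objects}, Marcel Dekker, 1974.

\bibitem[UY]{UY} K. Uhlenbeck and S.-T. Yau, \emph{On the existence of
Hermitian--Yang--Mills connections in stable vector bundles}, Comm. Pure Appl.
Math. \textbf{39} (1986), S257--S293.

\bibitem[Ve]{Ve} I. N. Vekua, \emph{Generalized analytic functions}, Pergamon
Press, 1962.

\bibitem[Wa]{Wa} H.-C. Wang, \emph{On invariant connections over a principal
fibre bundle}, Nagoya Math. J. \textbf{13} (1958), 1--19.

\bibitem[WYY]{WYY} M. Wang, X. Yang and S.-T. Yau, \emph{Existence of twisted
Hermitian--Einstein metrics on unstable vector bundles}, arXiv:2606.15102.

\end{thebibliography}

\end{document}
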